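\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\epsilon}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tX}{\tilde X}
\newcommand{\tZ}{\tilde Z}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Fukaya categories of blowups along surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a small symplectic blowup of a closed symplectic manifold along a connected symplectic surface $Z$ of complex codimension $r\ge 2$. We construct Lagrangian tori near the exceptional divisor that split-generate $r-1$ summands of the Fukaya category, one for each copy of the quantum cohomology of $Z$ in that of the blowup (Theorem \ref{main}). The genus, the normal bundle and the symplectic class are arbitrary. This extends the generation theorem of Venugopalan, Woodward and Xu from points to surfaces, and so to every connected center in real dimension six. As an application we find split-generators for the small blowups of projective space along smooth curves.
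\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Lagrangian branes created by a symplectic blowup. Venugopalan, Woodward and Xu \cite[Theorem 1.1]{VWX} treated a small blowup of a rational symplectic $2n$-manifold at a point. They showed that $n-1$ branes near the exceptional divisor, found in \cite{CW}, complete a suitable generating collection of the original manifold to split-generators of the Fukaya category of the blowup. For a center of positive dimension they expect the new generators to be thickenings of Lagrangians in the center \cite[Remark 1.6]{VWX}. We construct such generators for every center of real dimension two.

We need a little notation to state the result. Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, and let $\Lambda$ be the Novikov field over $\C$ in a variable $q$. A \emph{brane} is a closed spin Lagrangian with a rank one local system and a weak bounding cochain. It has a \emph{potential} $w\in\Lambda$ of positive valuation. A finite collection $\mf G$ of branes defines a $\Z/2$-graded $A_\infty$ category $\Fuk_{\mf G}$, in which branes with different potentials are orthogonal. There are open-closed and closed-open maps
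\[
HH_\bullet(\Fuk_{\mf G})\xrightarrow{\ OC\ }QH^\bullet(X)\xrightarrow{\ CO\ }HH^\bullet(\Fuk_{\mf G}).
\]
Write $OC(\mf G)$ for the image of the first map. We say that $\mf G$ \emph{generates} a summand $Q$ of $QH^\bullet(X)$ if $OC(\mf G)=Q$. The \emph{size} of a blowup is the area of a line in a fiber of the exceptional divisor.

\begin{theorem}[proved in Section \ref{sec:split}]\label{main}
Let $Z\subset X$ be a closed connected symplectic submanifold of real dimension $0$ or $2$ and real codimension $2r\ge4$. Let $\tX$ be the blowup of size $\eps$ along $Z$, and put $a=\eps/(r-1)$. For all sufficiently small $\eps$ there are finite collections $\mf E_1,\dots,\mf E_{r-1}$ of branes, supported on tori near the exceptional divisor, with the following properties. Denote their union by $\mf E$.
\begin{enumerate}
\item[(a)] There is a decomposition of algebras
\[
QH^\bullet(\tX)=Q_0\oplus Q_1\oplus\dots\oplus Q_{r-1},\qquad \dim Q_0=\dim H^\bullet(X),
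\]
such that, for $j\ge1$, $Q_j\cong QH^\bullet(Z)$ and $\mf E_j$ generates $Q_j$.
\item[(b)] Every brane in $\tX$ whose potential has valuation at most $a$ is split-generated by $\mf E$.
\item[(c)] Let $\mf G$ be a finite collection of branes, each of which is disjoint from these tori or has potential of valuation greater than $a$. Then $OC(\mf G)\subset Q_0$. If $\dim OC(\mf G)=\dim H^\bullet(X)$, then $\mf G\cup\mf E$ generates $QH^\bullet(\tX)$. In that case, for every finite collection $\mf L\supset\mf G\cup\mf E$, the maps $OC$ and $CO$ are isomorphisms and
\[
D^\pi\Fuk_{\mf L}\cong D^\pi\Fuk_{\mf G}\oplus D^\pi\Fuk_{\mf E_1}\oplus\dots\oplus D^\pi\Fuk_{\mf E_{r-1}}.
\]
\end{enumerate}
\end{theorem}

Parts (a) and (b) make no assumption on $X$ or on the embedding of $Z$. The dimension condition in (c) is the form in which the hypothesis on the old branes enters the proof in \cite[Section 6]{VWX}. We verify it in the following cases.

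\begin{corollary}[proved in Section \ref{sec:proj}]\label{proj}
Let $Z$ be a connected symplectic surface in $\C\PP^n$ with $n\ge4$, or a smooth connected complex curve in $\C\PP^3$. For small $\eps$, the branes $\mf E$ and $n+1$ branes on a Clifford torus generate the quantum cohomology of the blowup along $Z$ and split-generate its Fukaya category.

For $n\ge4$, one may replace $\C\PP^n$ by any monotone $X$ of minimal Chern number at least two that contains a monotone Lagrangian torus whose potential has $\dim H^\bullet(X)$ non-degenerate critical points. In this case $\dim H^\bullet(X)$ branes on that torus are used.
\end{corollary}

\begin{remark}
The decomposition of quantum cohomology under blowup is due to Iritani \cite{Ir}; see Cai \cite{Cai} for the symplectic setting. We do not use these results. On the categorical side, Smith \cite{Sm} used a blowup to relate intersections of two quadrics to hyperelliptic curves, and Seidel \cite[Section 5]{Sei} studied thickened Lagrangians in blowups under additional assumptions. Kim \cite{Kim} recently studied the summand for the monotone blowup of $\C\PP^3$ along an elliptic quartic. We know of no earlier generation theorem for an arbitrary center of positive dimension. The passage from surjectivity of $OC$ to split-generation and to the isomorphisms in (c) is due to Abouzaid \cite{Ab} and Abouzaid--Fukaya--Oh--Ohta--Ono \cite{AFOOO}; see also Sanda \cite{San}.
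\end{remark}

\begin{remark}
The theorem falls short of a full categorical blowup formula in three ways. Centers of real dimension at least four are not covered. We do not identify $\Fuk_{\mf E_j}$ with a Fukaya category of $Z$. For a surface we deduce the dimension condition in (c) from properties of $X$ only in the setting of Corollary \ref{proj}. Unlike \cite{VWX}, we also work without bulk deformations.
\end{remark}

\subsection{Outline of proof}

The new branes are bundles of $r$-tori over circles in $Z$. Holomorphic curves that leave a neighborhood of the exceptional divisor have area at least a constant $\delta$, and we know nothing else about them. Since $Z$ may have area much larger than $\delta$, these curves can dominate the polygons that usually generate the Fukaya category of a surface.

\subsubsection{Bounding cochains}
Disks in the fibers give a Morse potential. Its Koszul complex allows us to solve the Maurer--Cartan equation to all orders, with Clifford algebras as Floer cohomology (Section \ref{sec:floer}). For toric fibers such Clifford algebras go back to Cho \cite{Cho}.

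\subsubsection{Spheres}
If $Z$ is a sphere, a Hamiltonian isotopy turns the thickened equator over. This symmetry forces its potential to have two non-degenerate critical points, whatever the unknown curves contribute (Section \ref{sec:sphere}). Compare the constraints on Lagrangian monodromy in \cite{HLL}.

\subsubsection{Positive genus}
We cut $Z$ into polygons of area smaller than $\delta$. Their Massey products can be computed to leading order, and a rank argument shows that the Kodaira--Spencer class is non-zero (Section \ref{sec:genus}). The use of this class to prove generation is inspired by Perutz--Sheridan \cite{PS}. Fine collections of Lagrangians appear for a different purpose in \cite{ABC}.

\subsubsection{The dimension count}
These constructions bound $\dim OC(\mf E)$ from below. An estimate on the eigenvalues of quantum multiplication gives the matching upper bound.

\section{Fukaya categories and quantum cohomology}\label{sec:found}

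In this section, we state the results from Floer theory that are used below. We write $O(q^E)$ for a term of valuation at least $E$, and $o(1)$ for a term of positive valuation. Let $\Lambda_{\ge0}$ be the valuation ring and $D_q=q\,d/dq$.

\subsection{Composition maps}

We use the de Rham model. A finite cleanly intersecting collection of Lagrangians defines a curved, strictly unital, filtered $A_\infty$ category \cite{FOOO}, \cite[Section 3]{Fuk}. Morphisms are differential forms on the intersections, and $m_k=\sum_\beta q^{\omega(\beta)}m_{k,\beta}$. The map $m_{k,\beta}$ is defined by pull-back and push-forward over the moduli space of stable holomorphic polygons of class $\beta$. It vanishes if this space is empty, and its degree is determined by the index. No perturbation is needed if the space and its boundary strata are regular and the output evaluation is submersive. We extend scalars to $\C$, weight each class by its holonomy, and pass to harmonic forms by homological perturbation \cite[Section 5.4]{FOOO}.

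For an odd element $b$, let $m^b_k$ denote the operations with $b$ inserted in all positions. One always has $m^b_1(m^b_0)=0$. The element $b$ is a weak bounding cochain with potential $w$ if $m_0^b=w\cdot1$. For two of these, $(m_1^{b,b'})^2=\pm(w-w')$.

\begin{enumerate}
\item[(F1)] \emph{Invariance} (\cite{FOOO}, \cite[Sections 14--15]{Fuk}). The category is independent of the choices up to equivalence. A Hamiltonian diffeomorphism $\psi$ and a path of almost complex structures from $\psi_*J$ to $J$ give a filtered $A_\infty$ isomorphism $\Psi$ from the algebra of $L$ to that of $\psi(L)$. Its energy zero part is $\psi_*$. Its other components $\Psi_{k,\beta}$ have degree $1-k-\mu(\beta)$, where $\beta$ is a sum of classes of disks that are holomorphic along the path. The branes $(L,b)$ and $(\psi(L),\Psi_*b)$ are isomorphic over $\Lambda$, and the isomorphism extends over first-order deformations of $b$.
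\end{enumerate}

\subsection{Open-closed and closed-open maps}

For transverse collections, $OC$ and $CO$ are constructed in \cite{AFOOO}; their formal properties are also listed in \cite[Section 4]{San}. By (F1) a clean collection is equivalent to a transverse one, and we transport the maps along the equivalence. Hochschild chains are finite sums over $\Lambda$. In (F2)--(F4) the branes in a collection have a common potential $w$.

\begin{enumerate}
\item[(F2)] \emph{Duality.} $CO$ is a unital ring homomorphism. Poincar\'e duality on Floer cohomology identifies $HH^\bullet$ with the dual of $HH_\bullet$, and $OC$, which has degree $n$, is adjoint to $CO$.
\item[(F3)] \emph{Cardy relation.} Up to sign, $OC$ takes the Mukai pairing to the intersection pairing. In particular $OC(\mf G)\perp OC(\mf G')$ if all Floer cohomology between $\mf G$ and $\mf G'$ vanishes. For $x\in HF(K,K)$ and $x'\in HF(K',K')$, the pairing $\langle OC(x),OC(x')\rangle$ is, up to sign, the supertrace of $z\mapsto(-1)^{|x||z|}xzx'$ on $HF(K,K')$.
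\item[(F4)] \emph{Divisor axiom.} $CO([\omega])=KS+(D_qw)\cdot1$. Here the Kodaira--Spencer class $KS$ is represented by $(D_qm_k)_{k\ge1}$.
\item[(F5)] \emph{Generation.} If $CO(OC(\alpha))$ restricts to the unit of a brane $K$ for some $\alpha\in HH_\bullet(\Fuk_{\mf G})$, then $\mf G$ split-generates $K$. If $OC$ is surjective, then $OC$ and $CO$ are isomorphisms.
\end{enumerate}

Property (F4) is the divisor equation for one interior marked point; compare \cite{ST,GPS}. With perturbations pulled back under the map forgetting that point, the fiber integral of $\omega$ is $\omega(\beta)$, and the terms involving $D_qb$ form a coboundary. The class $KS$ is invariant under quasi-equivalence.

\begin{lemma}\label{spectral}
If the branes of $\mf G$ have potential $w$, then $OC(\mf G)$ lies in the generalized eigenspace of $[\omega]\star$ with eigenvalue $D_qw$. The idempotent of that eigenspace acts as the unit on every brane with potential $w$.
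\end{lemma}

\begin{proof}
The class $KS^N$ is represented by a cochain that vanishes in length less than $N$. For a given cycle $\alpha$ and large $N$, (F2) and (F4) therefore give $([\omega]-D_qw)^N\star OC(\alpha)=0$. The second claim holds because $[\omega]$ acts on the brane as $D_qw$.
\end{proof}

\begin{lemma}\label{cliff}
Suppose that $HF(K_i,K_j)=0$ for $i\ne j$, and that each $HF(K_i,K_i)$ is the Clifford algebra of a non-degenerate form on $n$ odd generators. Let $\tau_i$ be the product of an orthonormal basis. Then the classes $OC(\tau_i)$ are even, pairwise orthogonal and non-isotropic.
\end{lemma}

\begin{proof}
The map $z\mapsto(-1)^{n|z|}\tau_iz\tau_i$ is, up to sign, the parity operator. Its supertrace is $\pm2^n$. Apply (F3).
\end{proof}

\section{The geometry of the blowup}\label{sec:geom}

In this section, we describe the holomorphic curves of small area and estimate the eigenvalues of quantum multiplication.

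\subsection{The exceptional Lagrangians}

Choose a complex structure on $Z$, and write the normal bundle as $N=\C^{r-1}\oplus N_0$ with $N_0$ a Hermitian holomorphic line bundle. If $Z$ is a sphere, take these data and $\omega_Z=\omega|_Z$ to be $SU(2)$-invariant. Let $p$ be the projection to $Z$, let $z_1,\dots,z_r$ be the components of a vector, and put $\rho=\sum|z_i|^2$. Normalize $d^c$ so that $d^c\log|z|^2=d\arg z/2\pi$ on $\C$.

By the symplectic neighborhood theorem, a neighborhood of $Z$ is $\{\rho<4R\}$ with the form $p^*\omega_Z+dd^c\rho$. Extend its complex structure to a compatible $J$ on $X$. Let $\pi:\tX\to X$ be the complex blowup, with exceptional divisor $\tZ$, and set
\[
\omega_\eps=\pi^*\omega+\eps\,dd^c(\chi(\rho)\log\rho).
\]
Here $\chi$ is a fixed cutoff, equal to $1$ for $\rho\le R/2$ and to $0$ for $\rho\ge R$, and the last term is extended smoothly across $\tZ$. For small $\eps$ this is the symplectic blowup of size $\eps$. As $(1,1)$-forms, $\omega_\eps\ge(1-C\eps)\pi^*\omega$ for a constant $C$. If $R$ is small, then also $\omega_\eps\ge\frac12p^*\omega_Z$ on $U=\{\rho<2R\}\subset\tX$.

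The torus $T^r$ acts on $U$. Near $\tZ$ its moment map is $\mu_i=(1+\eps/\rho)|z_i|^2$. Let
\[
Y=\{\mu_1=\dots=\mu_r=a\}.
\]
This is a principal $T^r$-bundle over $Z$, and $\omega_\eps|_Y=p^*\omega_a$, where $\omega_a-\omega_Z$ is $a$ times a fixed two-form. For an embedded circle $\gamma\subset Z$, the torus $L_\gamma=Y\cap p^{-1}(\gamma)$ is Lagrangian. If $Z$ is a point, $Y$ itself is Lagrangian. We use spin structures that restrict to the standard one on the fibers.

Let $D_0=\tZ$, let $D_i$ be the proper transform of $\{z_i=0\}$, and put $M(u)=\sum_{i=0}^r u\cdot D_i$. A curve in $U$ is \emph{vertical} if its projection to $Z$ is constant.

\begin{lemma}\label{low}
There is $\delta>0$, independent of $\eps$, such that every stable holomorphic polygon $u$ with boundary on $Y$ and area less than $\delta$ lies in $U$ and satisfies
\begin{equation}\label{area}
\omega_\eps(u)=\int(p\circ u)^*\omega_a+aM(u).
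\end{equation}
Moreover $M(u)\ge0$, with equality only if $u$ misses all $D_i$. A vertical disk or strip has Maslov index $2M(u)$. The vertical disks of index two are regular, and their potential is
\[
W(y)=y_1+\dots+y_r+y_1\cdots y_r .
\]
\end{lemma}

\begin{proof}
A curve leaving $U$ crosses the collar $\{R<\rho<2R\}$, whose geometry does not depend on $\eps$. Monotonicity gives $\delta$. If $Z$ is a surface, we decrease $\delta$ so that $\delta\le\frac14\int_Z\omega_Z$. Every sphere component is then vertical.

Away from the divisors,
\[
\omega_\eps-p^*\omega_a=d\sum_i(\mu_i-a)\,d^c\log|z_i|^2,
\]
and the primitive vanishes on $Y$. Its residue is $-a$ along $D_i$ for $i\ge1$, and $\eps-ra=-a$ along $D_0$. Stokes' theorem gives \eqref{area}. Disk components meet the divisors positively, and a vertical sphere of degree $d$ has $M=d(r-1)$.

The remaining claims concern the toric fiber $\operatorname{Bl}_0\C^r$, whose anticanonical divisor is $\sum D_i$. They follow from the classification of disks by Blaschke products \cite{CO}.
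\end{proof}

The critical points of $W$ are $(\zeta_j,\dots,\zeta_j)$, where $\zeta_1,\dots,\zeta_{r-1}$ are the roots of $\zeta^{r-1}=-1$. The critical values $(r-1)\zeta_j$ are distinct and non-zero. In logarithmic coordinates the Hessian has eigenvalues $\zeta_j$ and $(1-r)\zeta_j$, so it is non-degenerate.

\subsection{Eigenvalues of quantum multiplication}

\begin{lemma}\label{eigen}
For small $\eps$, all eigenvalues of $[\omega_\eps]\star$ have valuation at least $a$. On $QH^{\rm even}(\tX)$ at most $(r-1)\dim H^{\rm even}(Z)$ of them, counted with multiplicity, have valuation $a$. The same holds in odd degree.
\end{lemma}

\begin{proof}
Conjugate $q^{-a}[\omega_\eps]\star$ by the operator that multiplies $H^k$ by $q^{ak/2}$. A class $B$ then contributes with exponent
\[
\omega_\eps(B)-a\,c_1(\tX)(B)=(\omega-a\,c_1(X))(\pi_*B).
\]
A fixed form representing $c_1(X)$ is bounded by a multiple of $\omega$ on complex lines. For small $a$ the exponent is therefore positive on every holomorphic curve not contracted by $\pi$. So the conjugated operator is defined over $\Lambda_{\ge0}$, and it suffices to bound the number of non-zero eigenvalues of its reduction $S$.

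Only curves in the fibers of $\tZ\to Z$ contribute quantum corrections to $S$. Hence
\[
S=[\omega_\eps]\cup{}+i_*\Phi\, i^*,
\]
where $i:\tZ\to\tX$ is the inclusion and $\Phi$ is $H^\bullet(Z)$-linear. The operator $S$ is nilpotent on the cokernel of $i_*$. Also $Si_*=i_*S'$, where $S'(x)=i^*[\omega_\eps]\cup x+\Phi(e\cup x)$ and $e$ is the Euler class of the normal bundle of $\tZ$.

Now $H^\bullet(\tZ)$ is a free $H^\bullet(Z)$-module on $r$ even generators, and $S'$ is linear over $H^\bullet(Z)$. Its eigenvalues are those of the induced operator on $H^\bullet(\C\PP^{r-1})$, each repeated $\dim H^{\rm even}(Z)$ times in even degree and $\dim H^{\rm odd}(Z)$ times in odd degree. The induced operator kills the top class, so it has at most $r-1$ non-zero eigenvalues.
\end{proof}

\section{Floer cohomology of the new branes}\label{sec:floer}

In this section, we construct bounding cochains using only the disks of area less than $\delta$.

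\subsection{The Maurer--Cartan equation}

Let $L$ be a Lagrangian torus with a flat metric and a local system. Suppose that $V=H^1(L;\C)$ has a basis $\theta_1,\dots,\theta_r$, or a basis $\theta_1,\dots,\theta_r,\xi$. In the first case, ignore all terms involving $\xi$ and $v$ below.

\begin{hyp}\label{hypo}
There are constants $\delta>a>0$ such that every non-constant stable disk of area less than $\delta$ has area $ka$ and Maslov index $2k$ for some $k\ge1$. Twist the local system by $\exp(\sum u_i\theta_i+v\xi)$. The potential of the disks of area $a$ is then a function $W(u)$, independent of $v$, with a non-degenerate critical point at $u=0$.
\end{hyp}

We work over the $q$-adic completion of $\C[[u,v]]\otimes\Lambda_{\ge0}$. Harmonic forms are closed under wedge product, so the energy zero part of the algebra of $L$ is the exterior algebra $\ext V$, with no higher products. Put $b_0=\sum u_i\theta_i+v\xi$. Disks of index at least four contribute to $m_0^{b_0}$ in negative degree, hence not at all. The usual computation for index two \cite[Section 11]{toric} gives
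\begin{equation}\label{start}
m_0^{b_0}=q^aW(u)\cdot1+O(q^\delta).
\end{equation}

Let $\kappa=\min(a,\delta-a)$, and let $\iota$ be the odd derivation of $\ext V$ with $\iota\theta_i=\partial_iW$ and $\iota\xi=0$. For odd $b=b_0+O(q^\kappa)$ we have, up to signs depending only on the degree,
\begin{equation}\label{koszul}
m_1^b=q^a\iota+O(q^{a+\kappa}).
\end{equation}
Indeed, the energy zero part is a graded commutator, and so vanishes. By the $A_\infty$ relations the coefficient of $q^a$ is a derivation. Its values on $V$ are found by differentiating \eqref{start}.

The functions $\partial_1W,\dots,\partial_rW$ form a regular sequence. Exactness of their Koszul complex gives the following statement, in which \emph{scalar} means a multiple of $1\in\ext V$.
\begin{quote}
$(\ast)$ If $c$ has pure parity and $\iota c$ is a scalar, then $c=\iota g+c'$. Here $c'$ is a scalar if $c$ is even, and has degree one if $c$ is odd.
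\end{quote}
We apply $(\ast)$ separately to the coefficient of each power of $q$.

\begin{lemma}\label{MC}
There is an odd element $b(u,v)=b_0+O(q^{\delta-a})$ with $m_0^b=w\cdot1$, where $w=q^aW+O(q^\delta)$.
\end{lemma}

\begin{proof}
Start with $b=b_0$. Suppose that $m_0^b$ is a scalar plus an error $c=O(q^E)$ with $E\ge\delta$. Then $m_1^b(c)=0$, so $\iota c=O(q^{E+\kappa})$. By $(\ast)$, modulo $q^{E+\kappa}$ the error is a scalar plus $\iota g$, with $g=O(q^E)$.

Replace $b$ by $b-q^{-a}g$. By \eqref{koszul}, the linear change in $m_0^b$ cancels $\iota g$ modulo $q^{E+\kappa}$. The non-linear change has no energy zero part, because an odd form squares to zero. It is therefore $O(q^{a+2(E-a)})$, which is $O(q^{E+\kappa})$. The error has improved by $q^\kappa$, so the iteration converges.
\end{proof}

By the implicit function theorem, $\partial_uw=0$ has a unique solution $u_*(v)=O(q^{\delta-a})$. Put
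\[
\bar b(v)=b(u_*(v),v),\qquad \bar w(v)=w(u_*(v),v),\qquad
\Theta_i=\partial_{u_i}b(u_*(v),v),\qquad \Xi=\bar b'(v).
\]

\begin{lemma}\label{HF}
Where $\bar w'(v)=0$, the differential $m_1^{\bar b}$ vanishes. The Floer cohomology is then the Clifford algebra on the $\Theta_i$ and $\Xi$ whose form is, up to sign, $\partial_u^2w\oplus\bar w''(v)$. The first summand is non-degenerate.
\end{lemma}

\begin{proof}
Differentiating $m_0^b=w\cdot1$ gives $m_1^b(\partial b)=\partial w\cdot1$, so the $\Theta_i$ and $\Xi$ are closed. Their products reduce to a basis of $\ext V$. Hence they form a basis of closed elements. Differentiating again gives
\[
m_2^b(\partial b,\partial'b)+m_2^b(\partial'b,\partial b)=\partial\partial'w\cdot1.
\]
Finally, $\partial_u^2w=q^a\partial_u^2W(0)+O(q^\delta)$.
\end{proof}

We next compare two families $b(u,v)$ and $b'(u',v')$ as in Lemma \ref{MC}, with potentials $w$ and $w'$. There are two cases.
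\begin{enumerate}
\item[(i)] Both families live on the same torus, with the same local system.
\item[(ii)] They live on $L_\gamma$ and $L_{\gamma'}$, where $\gamma$ and $\gamma'$ cross once. The forms $\xi,\xi'$ are pulled back from the circles, the local systems agree on the common fiber, and all strips of area less than $\delta$ are vertical.
\end{enumerate}
The Floer complex is $\ext V$ in case (i) and $\ext\langle\theta_1,\dots,\theta_r\rangle$ in case (ii). The next lemma is a variant of the cyclic element argument of \cite{Fuk}.

\begin{lemma}\label{compare}
Assume $\delta\ge3a$. There are a substitution $\phi$ and an element $x=1+O(q^{\delta-2a})$ of the Floer complex such that
\[
m_1^{b,\,b'\circ\phi}(x)=0,\qquad w=w'\circ\phi .
\]
In case \textup{(i)}, $\phi$ has the form $(u',v')=(u,v)+O(q^{\delta-a})$. In case \textup{(ii)}, it has the form $u'=u+O(q^{\delta-a})$, with $v$ and $v'$ as free parameters.
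\end{lemma}

\begin{proof}
Take any $\phi$ of the stated form, and write $d=m_1^{b,b'\circ\phi}$. The energy zero operations contribute multiplication by $b-b'\circ\phi$. On the intersection this is $O(q^{\delta-a})$. By the $A_\infty$ relations, the coefficient of $q^a$ obeys the Leibniz rule over $(\ext V,\iota)$. It kills $1$ for degree reasons. Thus $d=q^a\iota+O(q^{2a})$. Again for degree reasons, $d(1)=O(q^{\delta-a})$.

Start with $\phi=\mathrm{id}$ and $x=1$. Suppose that $x=1+O(q^a)$ and $dx=O(q^E)$, with $E\ge\delta-a$. The equation $d^2x=\pm(w-w'\circ\phi)x$ shows that $w-w'\circ\phi=O(q^{E+a})$. It also shows that $\iota(dx)$ is a scalar modulo $q^{E+a}$. By $(\ast)$,
\[
dx=\iota g+c'+O(q^{E+a}),
\]
where $g$ and $c'$ are $O(q^E)$ and $c'$ has degree one. Replace $x$ by $x-q^{-a}g$, which cancels $\iota g$. Add the coefficients of $\pm c'$ to $\phi$, which cancels $c'$. All other changes are $O(q^{E+a})$, so the iteration converges.
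\end{proof}

\subsection{Spherical centers}\label{sec:sphere}

\begin{proposition}\label{sphere}
Let $Z$ be a sphere, $\gamma$ its equator, and $\eps$ small. For each $j$, the torus $L=L_\gamma$ supports two Floer-orthogonal branes with potentials $q^a((r-1)\zeta_j+o(1))$. The Floer cohomology of each is a non-degenerate Clifford algebra on $n$ generators.
\end{proposition}

\begin{proof}
A non-vertical disk in $U$ covers a hemisphere, and so has area at least $\delta$. Thus Hypothesis \ref{hypo} holds for every local system with holonomy $(\zeta_j,\dots,\zeta_j)$ on the fibers.

The $SU(2)$-action near $\tZ$ is Hamiltonian and holomorphic, and commutes with $T^r$. Take an element inducing a half-turn of $Z$ about an axis through $\gamma$. Cut off its Hamiltonian outside $\{\rho\le3R\}$. We obtain a Hamiltonian diffeomorphism $\psi$ of $\tX$ that is holomorphic on $U$, preserves $L$, and reverses $\gamma$. It acts affinely on $L$, and we choose the basis so that it fixes the $\theta_i$ and negates $\xi$.

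The local systems above form a $\C^*$-torsor. After the change of spin structure is absorbed into a sign, $\psi$ acts on this torsor by $y\mapsto c/y$ for some constant $c$. There are two fixed points. Branes with these two local systems are Floer-orthogonal, since the twisted cohomology of $L$ vanishes. Fix one of them. It remains to find a non-degenerate critical point of $\bar w$.

In (F1), choose the path of almost complex structures to be constant on $U$. The components of $\Psi$ of positive energy less than $\delta$ have Maslov index at least two, so they vanish on inputs of degree one. Hence
\[
\Psi_*b(u,v)=b_0(u,-v)+O(q^{\delta-a}).
\]
Lemma \ref{compare}(i) now gives a substitution
\[
\phi(u,v)=(u,-v)+O(q^{\delta-a}),\qquad w\circ\phi=w,
\]
and an isomorphism $x$ from $b$ to $\Psi_*b\circ\phi$. By (F1), the families $b$ and $b\circ\phi$ are isomorphic up to shift.

\emph{A critical point exists.} Let $P(v)=(u_*(v),v)$. The last coordinate of $\phi(P(v))$ is $-v+o(1)$, so it equals $v$ at some $v_0=o(1)$. Put $P_0=P(v_0)$ and write $\phi(P_0)=P_0+(\Delta,0)$. With $H=\partial_u^2W(0)$,
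\[
dw(P_0)=(0,\bar w'(v_0)),\qquad
dw(\phi(P_0))=\bigl(q^a(H+o(1))\Delta,\ \bar w'(v_0)+O(q^\delta)\Delta\bigr).
\]
These covectors are related by $d\phi=\operatorname{diag}(1,\dots,1,-1)+o(1)$. Suppose that $q^a\Delta$ and $\bar w'(v_0)$ are not both zero. Comparing terms of least valuation gives $(0,\bar w'(v_0))\equiv(q^aH\Delta,-\bar w'(v_0))$, which is impossible. So $P_0$ is a critical point fixed by $\phi$.

\emph{It is non-degenerate.} Suppose that $\bar w''(v_0)=0$. The kernel of the Hessian is then spanned by $P'(v_0)$. The map $d\phi$ preserves this line and acts on it by some $\lambda=-1+o(1)$. Expand the isomorphism between $b$ and $b\circ\phi$ to first order in this direction. Since $m_1=0$, we obtain an invertible Floer class $g$ with
\[
m_2(\Xi,g)+\lambda\,m_2(g,\Xi)=0.
\]
By Lemma \ref{HF}, $\Xi$ is supercentral, so the same equation holds with $\lambda$ replaced by $1$. Thus $m_2(g,\Xi)=0$. This contradicts $\Xi\ne0$.
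\end{proof}

\section{Centers of positive genus}\label{sec:genus}

In this section, $Z$ has genus $g\ge1$. We fix $j$ and prove the following.

\begin{proposition}\label{genus}
For small $\eps$ there is a finite collection $\mf E_j$ of branes on tori $L_\gamma$, with a common potential $w_j=q^a((r-1)\zeta_j+o(1))$, such that $KS\ne0$ and the odd part of $OC(\mf E_j)$ has dimension at least $2g$.
\end{proposition}

\subsection{A grid on the center}

Realize $Z$ topologically as a double cover of the sphere, branched over the vertices of a $(2g+2)$-gon. The edges lift to a cyclic chain of $2g+2$ circles. Consecutive circles cross once, and all other pairs are disjoint. The circles span $H_1(Z;\Z/2)$ and cut $Z$ into four polygons.

Replace each circle by $m\ge3$ parallel copies. Call the resulting collection $\Gamma$, and its union $G$. The faces of $G$ are four large polygons and many rectangles. Their number tends to infinity with $m$. By Moser's theorem we may arrange that they all have the same area $A_0\le\delta/4$. Fix $\Gamma$, and only then choose $\eps$, so small that $\delta>(r+2)a$ and every face has $\omega_a$-area within $A_0/10$ of $A_0$.

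A \emph{tile} is either a face, or one fixed union of two adjacent rectangles in an $m\times m$ crossing of parallel copies. Every tile $P$ is an embedded polygon with $k\ge4$ sides. Its sides lie on distinct circles, and \emph{non-adjacent sides lie on disjoint circles}. Put $A(P)=\int_P\omega_a$.

Trivialize $Y$ over $G$, so that $L_\gamma=\gamma\times T^r$. Pull back the forms $\theta_i$ and the local system $(\zeta_j,\dots,\zeta_j)$ from $T^r$. Let $\xi_\gamma$ be pulled back from a harmonic form on $\gamma$ with integral one.

\begin{lemma}\label{polygons}
Disks on $L_\gamma$, and strips between $L_\gamma$ and $L_{\gamma'}$, are vertical if their area is less than $\delta$. Let $P$ be a tile. Stable polygons with the boundary labels and corners of $P$ have area at least $A(P)$. Those of area $A(P)$ are regular, project isomorphically to $P$, and form a single free $T^r$-orbit.
\end{lemma}

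\begin{proof}
By Lemma \ref{low} it suffices to consider curves in $U$. The projection of such a curve defines a non-negative combination $\sigma$ of faces.

For a disk or a strip, $\partial\sigma$ is a combination of one circle or of two crossing circles. These are independent in homology, so $\sigma$ is a multiple of $[Z]$. It vanishes if the area is less than $\delta$.

For a polygon, $\partial\sigma-\partial P$ is a combination of the circles bounding $P$. If it is zero, then $\sigma-P$ is a non-negative multiple of $[Z]$. Otherwise $\partial\sigma$ contains at least $2m-2\ge4$ edges of one circle, and each face has at most one side on that circle. So either $\sigma=P$, or $\sigma$ contains at least four faces. By \eqref{area} the least area is $A(P)$. It occurs only when $\sigma=P$ and $M=0$.

Trivialize $N$ holomorphically over $P$. A lift of $P$ missing the divisors has the form $z_i=e^{f_i}$, with $\operatorname{Re}f_i$ prescribed on the boundary. The Dirichlet problem determines $f_i$ up to an imaginary constant. By the maximum principle the lifts lie in $U$ for small $\eps$. The linearized operator is an extension of that of the embedded polygon $P$ by $r$ copies of this boundary problem, so it is surjective. There are no broken configurations, because non-adjacent sides lie on disjoint circles.
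\end{proof}

\subsection{Massey products}

Lemmas \ref{MC}--\ref{compare} now apply. Equip $L_\gamma$ with the family $\bar b_\gamma(v_\gamma)$. Suppose that $\gamma$ crosses $\gamma'$. For fixed $v_\gamma$ and $v_{\gamma'}$, the substitution in Lemma \ref{compare}(ii) is invertible in $u$, so it matches the critical points. Therefore
\[
\bar w_\gamma(v_\gamma)=\bar w_{\gamma'}(v_{\gamma'})
\]
for independent variables $v_\gamma,v_{\gamma'}$. Since $G$ is connected, all these potentials equal one constant $w_j$. Let $\mf E_j$ consist of the branes at $v=0$.

By Lemma \ref{HF}, $m_1$ vanishes on $\Hom(L_\gamma,L_\gamma)$ for all $v$. The products of the $\Theta_i$ with the element $x$ of Lemma \ref{compare} form a closed basis of $\Hom(L_\gamma,L_{\gamma'})$. So $m_1=0$ throughout the family.

Choose the linear coordinates $u$ to diagonalize the Hessian of $W$, with a suitable scale. After a change of basis by a matrix $1+O(q^{\delta-a})$, the elements $q^{-a/2}\Theta_i$ become generators $\eta_i$ with
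\[
\eta_i\eta_l+\eta_l\eta_i=2\delta_{il}.
\]
Denote this standard Clifford algebra by $\Cl$. Then
\[
\Hom(L_\gamma,L_\gamma)=\Cl\otimes\ext[\Xi_\gamma].
\]
Call a morphism $z$ \emph{central} if $m_2(\eta_i,z)+m_2(z,\eta_i)=0$ for all $i$.

Differentiating the identity of Lemma \ref{compare} in $u_i$ gives
\[
m_2(\Theta_i,x)+\sum_l\partial_i\phi_l\;m_2(x,\Theta'_l)=0,
\qquad \partial_i\phi_l=\delta_{il}+O(q^{\delta-a}).
\]
Average $x$ over graded conjugation by the monomials in the $\eta_i$. This changes it by $O(q^{\delta-(r+1)a})$ and produces a central element
\[
x_{\gamma\gamma'}=1+o(1)\in\Hom(L_\gamma,L_{\gamma'}).
\]
The morphism space is free over $\Cl$ on this element, and the supercenter of $\Cl$ consists of scalars. Hence every central morphism from $L_\gamma$ to $L_{\gamma'}$ is a multiple of $x_{\gamma\gamma'}$.

Let a tile $P$ have sides on $\gamma_0,\dots,\gamma_{k-1}$ in counterclockwise order, starting anywhere. A \emph{tile word} is a sequence $(x_1,\dots,x_{k-1})$ with $x_i\in\Hom(L_{\gamma_{i-1}},L_{\gamma_i})$. A Hochschild cochain vanishes on every proper subword of length at least two, since the target is zero. Let $f$ be a cochain whose length zero component $f^0$ vanishes. On a tile word, or on any word of length two, the Hochschild differential $d_H$ is therefore
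\begin{equation}\label{leibniz}
(d_Hf)(x_1,\dots,x_l)=\sum_i m_l(\dots,f^1x_i,\dots)-f^1m_l(x_1,\dots,x_l).
\end{equation}
This is the formula for odd $f$; for even $f$ there are Koszul signs.

Regard $\eta_i$ as a cochain of length zero, and apply \eqref{leibniz} to the cocycle $d_H\eta_i$. It shows that $m_{k-1}$ takes a tile word of central elements to a central element. Thus
\begin{equation}\label{massey}
m_{k-1}(x_{\gamma_0\gamma_1},\dots,x_{\gamma_{k-2}\gamma_{k-1}})=c(P,\gamma_0)\,x_{\gamma_0\gamma_{k-1}}
\end{equation}
for a function $c(P,\gamma_0)$ of $v$.

The leading term comes from the $T^r$-orbit in Lemma \ref{polygons}, which evaluates diffeomorphically at each corner. Insertions of $\bar b_\gamma=v_\gamma\xi_\gamma+o(1)$ integrate $\xi_\gamma$ along the corresponding side. To first order in $v$,
\begin{equation}\label{leading}
c(P,\gamma_0)=C\,q^{A(P)}\Bigl(1+\sum_\gamma v_\gamma\int_{\partial P}\xi_\gamma+o(1)\Bigr),\qquad C\in\C^*,
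\end{equation}
where $\int_{\partial P}\xi_\gamma$ is taken over the side on $\gamma$. An overall sign in front of the sum would not affect what follows.

\subsection{The Kodaira--Spencer class}

Introduce unknowns $h$ and $t_\gamma$, and an unknown $s_{\gamma\gamma'}$ for each ordered crossing pair. Consider the linear equations
\begin{equation}\label{system}
\sum_{i=1}^{k-1}s_{\gamma_{i-1}\gamma_i}-s_{\gamma_0\gamma_{k-1}}
=\Bigl(hD_q+\sum_\gamma t_\gamma\partial_{v_\gamma}\Bigr)\log c(P,\gamma_0)\Big|_{v=0},
\end{equation}
one for each tile and each choice of initial side. By \eqref{leading} the coefficients lie in $\Lambda_{\ge0}$.

\begin{lemma}\label{solution}
Suppose that an odd Hochschild cochain $f$ on $\Fuk_{\mf E_j}$ satisfies $d_Hf+hD_qm=0$ for some $h\in\Lambda$. Then $f^0_\gamma=t_\gamma\Xi_\gamma$ for some $t_\gamma\in\Lambda$, and $(h,t)$ extends to a solution of \eqref{system}.
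\end{lemma}

\begin{proof}
Since $m_1=0$, the length one part of the equation says that $f^0_\gamma$ is supercentral. It is odd, so it is a multiple $t_\gamma\Xi_\gamma$. Then $d_H(f^0)=\sum t_\gamma\partial_{v_\gamma}m$ at $v=0$. Put $D=hD_q+\sum t_\gamma\partial_{v_\gamma}$, followed by evaluation at $v=0$. We obtain
\[
d_H(f-f^0)+Dm=0.
\]
By \eqref{leibniz}, the operator $\nabla=D-f^1$ on families of morphisms satisfies the Leibniz rule for $m_2$ and for the products of tile words.

On each $L_\gamma$, the operator $\nabla$ restricts to an even derivation of the complex algebra generated by the $\eta_i$. Averaging over the finite group of signed monomials shows that this derivation is the commutator with an even element $g_\gamma$. Subtract from $\nabla$ the operator $z\mapsto g_\gamma z-zg_{\gamma'}$ on $\Hom(L_\gamma,L_{\gamma'})$. This operator is the length one part of a coboundary with no length zero part, so the Leibniz rule is preserved.

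Now $\nabla\eta_i=0$. Hence $\nabla x_{\gamma\gamma'}$ is central, and equals $s_{\gamma\gamma'}x_{\gamma\gamma'}$ for a scalar $s_{\gamma\gamma'}$. Applying $\nabla$ to \eqref{massey} gives \eqref{system}.
\end{proof}

\begin{lemma}\label{upper}
The solutions of \eqref{system} form a space of dimension at most $|\Gamma|-1+2g$.
\end{lemma}

\begin{proof}
The rank of a matrix over $\Lambda_{\ge0}$ is at least the rank of its reduction. So it suffices to prove the bound for the reduced system over $\C$. By \eqref{leading}, its right side is $hA(P)+\sum t_\gamma\int_{\partial P}\xi_\gamma$.

Varying the initial side shows that $s_{\gamma\gamma'}+s_{\gamma'\gamma}$ has the same value at all corners of a tile. Since $G$ is connected, it is a constant $\nu$. Thus $s'=s-\nu/2$ is antisymmetric.

Define $\lambda\in H^1(G;\C)$ as follows. On a loop, add $s'_{\gamma\gamma'}$ for each turn from $\gamma$ to $\gamma'$, and subtract the integral of $t_\gamma\xi_\gamma$ over each segment on $\gamma$. For a tile with $k$ sides the equation becomes
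\[
\lambda(\partial P)+(k/2-1)\nu=hA(P).
\]
Apply this to the double rectangle and to its two halves. All three have $k=4$, while $\lambda(\partial P)$ and $A(P)$ are additive. Hence $\nu=0$. Summing over all faces now gives $h\int_Z\omega_a=0$, so $h=0$. Consequently $\lambda$ vanishes on the boundary of every face, and lies in the $2g$-dimensional space $H^1(Z;\C)$.

If $\lambda=0$, then evaluation on $\gamma$ gives $t_\gamma=0$, and $s_{\gamma\gamma'}=\beta_\gamma-\beta_{\gamma'}$ for some numbers $\beta_\gamma$. These solutions form a space of dimension $|\Gamma|-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{genus}]
Let $\tau_\gamma=\eta_1\cdots\eta_r\in\Hom(L_\gamma,L_\gamma)$. Since $n=r+1$, the class $OC(\tau_\gamma)$ is odd. We compute the matrix
\[
B_{\gamma\gamma'}=\langle OC(\tau_\gamma),OC(\tau_{\gamma'})\rangle
\]
by (F3). For crossing circles the morphism space is a copy of $\Cl$, and $B_{\gamma\gamma'}=\pm2^r$ as in Lemma \ref{cliff}. For disjoint circles the entry is zero. It is also zero on the diagonal, because $\ext[\Xi_\gamma]$ has superdimension zero. Thus $2^{-r}B$ is an integer matrix which reduces modulo two to the intersection matrix of $\Gamma$. Its rank is at least $2g$. This proves the claim on the odd part of $OC(\mf E_j)$.

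Apply Lemma \ref{solution} with $h=0$ to cocycles representing $CO(OC(\tau_{\gamma'}))$. By (F2), the resulting vectors $t$ satisfy
\[
t_\gamma\langle\Xi_\gamma,\tau_\gamma\rangle=\pm B_{\gamma\gamma'}.
\]
They therefore span a space of dimension at least $2g$. In addition, \eqref{system} has the $|\Gamma|-1$ independent solutions with $h=0$, $t=0$ and $s_{\gamma\gamma'}=\beta_\gamma-\beta_{\gamma'}$.

By Lemma \ref{upper}, these solutions span the whole solution space. So every solution has $h=0$. If $KS$ vanished, Lemma \ref{solution} would give a solution with $h=1$. Hence $KS\ne0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Split-generation for the blowup}\label{sec:split}

\begin{proof}[Proof of Theorem \ref{main}]
If $Z$ is a point, let $\mf E_j$ be the single brane on $Y$ given by Lemmas \ref{MC} and \ref{HF} for the local system $(\zeta_j,\dots,\zeta_j)$. If $Z$ is a surface, take the branes of Proposition \ref{sphere} or Proposition \ref{genus}.

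In each case, and in each parity,
\begin{equation}\label{lower}
\dim OC(\mf E_j)\ge\dim H^\bullet(Z).
\end{equation}
For a point or a sphere this is Lemma \ref{cliff}. In positive genus the odd part is covered by Proposition \ref{genus}. For the even part, the image of $CO$ contains $1$ and $KS$. These are independent, because $KS$ is non-zero and has no length zero component. By (F2), the even part of $OC(\mf E_j)$ has dimension at least two.

Let $Q_j$ be the sum of the generalized eigenspaces of $[\omega_\eps]\star$ whose eigenvalues have leading term $a(r-1)\zeta_jq^a$. Let $Q_0$ be the sum of all the others. By Lemma \ref{spectral}, $OC(\mf E_j)\subset Q_j$. Comparing \eqref{lower} with Lemma \ref{eigen}, we find that $OC(\mf E_j)=Q_j$ and that equality holds in \eqref{lower}. We also find that all eigenvalues on $Q_0$ have valuation greater than $a$. The blowup formula for ordinary cohomology gives $\dim Q_0=\dim H^\bullet(X)$.

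It remains in (a) to identify the algebra $Q_j$. For a point it is $\Lambda$. For a sphere, $Q_j$ acts on each of the two branes through the supercenter of a Clifford algebra, and so through a character. By (F2) these characters are proportional to pairing with the two independent classes of Lemma \ref{cliff}. Hence $Q_j\cong\Lambda\oplus\Lambda\cong QH^\bullet(S^2)$.

In positive genus, the even part of $Q_j$ is spanned by its unit $e_j$ and the non-zero nilpotent $\nu_j=([\omega_\eps]-D_qw_j)e_j$. Thus $\nu_j^2=0$. A product of two odd elements is nilpotent, and so is a multiple of $\nu_j$. Poincar\'e duality shows that this defines a non-degenerate skew form on the odd part, and that $\nu_j$ annihilates the odd part. Hence $Q_j\cong H^\bullet(Z;\Lambda)=QH^\bullet(Z)$. This proves (a).

For (b), let $K$ have potential $w$ of valuation at most $a$. We may assume that $HF(K,K)\ne0$. By Lemma \ref{spectral}, $D_qw$ is an eigenvalue, and the idempotent of its eigenspace acts as the unit on $K$. Since $D_qw$ has the same valuation as $w$, this idempotent lies in some $Q_j=OC(\mf E_j)$ with $j\ge1$. Apply (F5).

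For (c), Lemma \ref{spectral} and (F3) show that $OC(\mf G)$ is orthogonal to $Q_1\oplus\dots\oplus Q_{r-1}$. It therefore lies in $Q_0$. If its dimension is $\dim H^\bullet(X)$, then it equals $Q_0$, and $OC$ is surjective for $\mf G\cup\mf E$. Split-generation and the isomorphisms follow from (F5). The collections $\mf G,\mf E_1,\dots,\mf E_{r-1}$ are pairwise orthogonal, by disjointness or because their potentials differ. This gives the decomposition of $D^\pi\Fuk_{\mf L}$.
\end{proof}

\subsection{The example of projective spaces}\label{sec:proj}

\begin{proof}[Proof of Corollary \ref{proj}]
Let $L\subset X$ be the monotone torus, and let $a_0$ be the area of a disk of Maslov index two. In $\C\PP^n$ we take the Clifford torus, whose potential has $n+1$ non-degenerate critical points \cite{CO}. By the assumption on the Chern number, every stable disk of area $a_0$ is a smooth disk. We first arrange that these disks are regular and miss $Z$.

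Suppose that $n\ge4$. A small Hamiltonian isotopy makes $L$ disjoint from $Z$. Choose the model neighborhood of Section \ref{sec:geom} to be disjoint from $L$, and choose $J$ generically outside it. Disks of minimal area are simple \cite{Laz}. They are therefore regular, and evaluation at an interior point is transverse to $Z$. These marked disks form a manifold of dimension $n+1$, which is less than the codimension $2n-2$ of $Z$. So they miss $Z$.

Now let $Z\subset\C\PP^3$ be a complex curve, and use the standard complex structure. Under a generic one-parameter subgroup of $(\C^*)^3$, the curve $Z$ degenerates to a cycle supported on the coordinate lines. The disks of index two on the Clifford torus miss these lines, since at most one coordinate vanishes on each of them. Hence a translate of $Z$ misses the disks. It is isotopic to $Z$ through symplectic submanifolds, so some symplectomorphism carries one to the other. We may therefore replace $Z$ by this translate. In this case we use the K\"ahler blowup, which for small $\eps$ is symplectomorphic to the model of Section \ref{sec:geom}; see \cite[Section 7.1]{MS}.

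In both cases $\pi$ is holomorphic and $\omega_\eps\ge(1-C\eps)\pi^*\omega$. The disks of area $a_0$ lift to regular disks in $\tX$ of the same area and index. They miss $\tZ$, so no exceptional sphere can be attached to them. Every other non-constant stable disk on $L$ has area at least $2a_0(1-C\eps)$, which exceeds $3a_0/2$ for small $\eps$.

Thus Hypothesis \ref{hypo} holds at each non-degenerate critical point of the potential of $L$, with $(r,a,\delta)$ replaced by $(n,a_0,3a_0/2)$ and with no $\xi$. Lemmas \ref{MC} and \ref{HF} give a collection $\mf G$ of $\dim H^\bullet(X)$ branes with non-degenerate Clifford algebras as Floer cohomology. They are pairwise orthogonal, because their local systems differ. Their potentials have valuation at least $a_0>a$. By Lemma \ref{cliff}, $\dim OC(\mf G)\ge\dim H^\bullet(X)$, and Theorem \ref{main}(c) applies.
\end{proof}

\end{document}
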